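\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rank}{rank}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Counting resonances on even asymptotically hyperbolic manifolds
by complex deformation of the double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of J\'ez\'equel's theorem that an even asymptotically
hyperbolic manifold of dimension $n$ with real-analytic ends has
$\mathcal{O}(r^n)$ resonances in a disk of radius $r$. We double the manifold
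and move the normal variable into the complex plane. The resonances are then
controlled by the eigenvalues of a single compact operator, to which Weyl's
inequality applies. The proof uses no microlocal analysis and needs
analyticity in the normal variable only. It also covers the quasinormal
frequencies of Schwarzschild--de Sitter spacetimes.
\end{abstract}

\section{Introduction}

This note gives an elementary proof of the upper bound, due to J\'ez\'equel
\cite{J}, on the number of resonances of an even asymptotically hyperbolic
manifold with real-analytic ends. We begin with the definitions. Let $M$ be the
interior of a compact $n$-dimensional manifold $\overline{M}$ with boundary
$\Sigma$. A metric $g$ on $M$ is \emph{asymptotically hyperbolic} if, for some
identification of a neighbourhood of $\Sigma$ with
$[0,\epsilon)_y\times\Sigma_{y'}$,
\begin{equation}\label{eq:normal}
g=\frac{\dd y^2+h(y)}{y^2},
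\end{equation}
with $h(y)$ a smooth family of metrics on $\Sigma$. It is \emph{even} if this
can be arranged with only even powers in the Taylor series of $h$ at $y=0$.
With $\Delta_g\leq 0$ the Laplacian, consider for $\im\lambda$ large the
operator
\[
R(\lambda)=\Big(-\Delta_g-\frac{(n-1)^2}{4}-\lambda^2\Big)^{-1}
\quad\text{on } L^2(M).
\]

\begin{thm}[\cite{MM,Gu}]\label{thm:continuation}
If $g$ is even and asymptotically hyperbolic, then
$R(\lambda):C_c^\infty(M)\to\mathcal{D}'(M)$ continues meromorphically to
$\mathbb{C}$, with poles of finite rank.
\end{thm}

The poles are the \emph{resonances}. The multiplicity of a resonance
$\mu\neq0$ is the rank of
\begin{equation}\label{eq:Pi}
\Pi_\mu=\frac{i}{\pi}\oint_\mu\lambda R(\lambda)\,\dd\lambda,
\end{equation}
where the integral is over a small circle around $\mu$. Let $N(r)$ count the
resonances of modulus less than $r$ with multiplicity. The convention at
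$\mu=0$ changes $N(r)$ by a constant, so we leave this point out.

\begin{thm}\label{thm:main}
Let $(M,g)$ be an even asymptotically hyperbolic manifold of dimension $n$.
Assume that it is real-analytic near infinity (\S\ref{sec:geometric}) or, more
generally, that $h$ in \eqref{eq:normal} is normally analytic
(\S\ref{sec:assumption}). Then
\[
N(r)=\mathcal{O}(r^n)\quad\text{as } r\to+\infty.
\]
\end{thm}

Estimating resonances through singular values goes back to Melrose \cite{Me} in
Euclidean scattering, where Zworski \cite{Zw} obtained the sharp exponent for
potentials. For exactly hyperbolic ends, the bound $\mathcal{O}(r^n)$ is the
work of Guillop\'e--Zworski \cite{GZ1}, Cuevas--Vodev \cite{CV} and Borthwick
\cite{B}, and it is attained on surfaces \cite{GZ2}. Borthwick and Philipp
\cite{BP} proved it when $h$ does not depend on $y$. For real-analytic ends it
is the main theorem of \cite{J}. The proof given there combines Vasy's method
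\cite{V} with an analytic FBI transform, an escape function and analytic radial
estimates, on spaces that change with $r$. We need none of these estimates, and
we use no result from \cite{J}. Our hypothesis allows $h$ to be merely smooth
along $\Sigma$, so it covers the ends of both \cite{J} and \cite{BP}.

The same argument gives the second theorem of \cite{J}, which Hitrik and
Zworski \cite{HZ} have shown to be sharp.

\begin{thm}\label{thm:sds}
Counted with multiplicity, a Schwarzschild--de Sitter spacetime has
$\mathcal{O}(r^3)$ quasinormal frequencies in the disk of radius $r$.
\end{thm}

\subsection*{Idea of the proof}
Conjugating by a power of $y$ and dividing by $y^2$, as in \cite{V}, turns the
spectral family into
\[
-\partial_y^2-\Delta_{h(y)}-(1-2i\lambda)\,y^{-1}\partial_y
+\text{regular terms of lower order}.
\]
Vasy's method now passes to the variable $y^2$. We keep $y$ and let it take both
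signs. This gives the Laplacian on the double of $\overline{M}$, perturbed by a
multiple of $y^{-1}\partial_y$. On smooth even functions the perturbation costs
two derivatives, as many as the Laplacian. Suppose however that the functions
are holomorphic in $y$ near $0$, and measure them on a complex contour that
avoids $0$. Then it costs only one derivative, whatever $\lambda$ is. We are
left with an elliptic operator on a closed manifold that is quadratic in
$\lambda$, and its eigenvalues are counted by Weyl's inequality.

The contour appears in the physics literature. Saad, Shenker and Stanford
\cite{SSS} introduced it for two-sided black holes, and it is argued in
\cite[Appendix E]{BCM} and \cite[\S4]{CIM}, by separation of variables, that
quasinormal frequencies are eigenvalues of the deformed problem. We implement it
with analytic families, as in complex scaling \cite{AC,Hu}. The linearization of
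a quadratic family used at the end is classical \cite[Chapter V]{GK}. What we
add is an invariant space of even holomorphic functions on which the deformed
operator computes the resolvent, and the count that follows. Resonant states are
known to be analytic up to the boundary \cite{Zu,GaZ}, but we do not use this.

\subsection*{Structure of the paper}
Both theorems are cases of Proposition \ref{prop:general}, stated in
\S\ref{sec:general}. Its hypotheses are checked in \S\ref{sec:sds} and
\S\ref{sec:ah}. The deformation is set up in \S\ref{sec:deformation}, and the
proposition is proved in \S\ref{sec:construction}.

\section{A general statement}\label{sec:general}

\subsection{General assumption}\label{sec:assumption}

Fix a collar $[0,\epsilon)_y\times\Sigma$ in $\overline{M}$, and let $X$ be the
closed manifold obtained by gluing two copies of $\overline{M}$ along $\Sigma$.
It contains $U=(-\epsilon,\epsilon)\times\Sigma$, with $M\cap U=\{y>0\}$. The
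words \emph{even} and \emph{odd} refer to the involution $\sigma$ that exchanges
the two copies, which on $U$ is $(y,y')\mapsto(-y,y')$.

A function is \emph{normally analytic} if, for $\epsilon$ small, it extends from
the collar to a $C^\infty$ function on
$\{y\in\mathbb{C}:|y|<\epsilon\}\times\Sigma$ that is holomorphic in $y$. For
metrics and differential operators we ask this of the coefficients.

Let $\bar g$ be a smooth metric on $X$, and let $\rho,V$ be smooth real
functions on $X$. We assume:
\begin{enumerate}[label=(\alph*)]
\item $\bar g$ and $V$ are even, $\rho$ is odd, and $\rho>0$ on $M$;
\item $\bar g=\dd y^2+h(y)$ on $U$, and $h,\rho,V$ are normally analytic;
\item $\kappa=\partial_y\rho|_\Sigma$ is positive and locally constant.
\end{enumerate}
With $\nabla$ and $\Div$ taken for $\bar g$, we consider
\begin{equation}\label{eq:L}
Lu=-\rho\Div(\rho\nabla u)+\rho^2Vu
\quad\text{on } L^2(M,m),\qquad m=\rho^{-1}\mathrm{vol}_{\bar g}.
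\end{equation}
The first term is the weighted Laplacian of the metric $\rho^{-2}\bar g$ and the
measure $m$. This metric is complete, and a weighted Laplacian on a complete
manifold is essentially self-adjoint on $C_c^\infty$ \cite[Chapter 11]{Gr}. The
second term is bounded. So $L$ is self-adjoint on the domain
$\{v\in L^2:Lv\in L^2\}$, and is bounded below. Fix $\nu>0$ such that
\begin{equation}\label{eq:nu}
L\geq-\nu^2\quad\text{and}\quad 2\nu\geq\max\kappa.
\end{equation}
Then $R(\lambda)=(L-\lambda^2)^{-1}$ exists for $\im\lambda>\nu$. Our last
assumption ensures that resonances are defined:
\begin{enumerate}[label=(\alph*),resume]
\item $R(\lambda):C_c^\infty(M)\to\mathcal{D}'(M)$ continues meromorphically to
$\mathbb{C}$, with poles of finite rank.
\end{enumerate}

\subsection{General result}

\begin{proposition}\label{prop:general}
Assume \textup{(a)--(d)}, and define $\Pi_\mu$ by \eqref{eq:Pi} at each pole
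$\mu$ of $R$. Then
\[
\sum_{0<|\mu|<r}\rank\Pi_\mu=\mathcal{O}(r^n)\quad\text{as } r\to+\infty.
\]
\end{proposition}

\section{Schwarzschild--de Sitter spacetimes (proof of Theorem \ref{thm:sds})}
\label{sec:sds}

Let $M_0>0$ and $0<\Lambda<1/(9M_0^2)$. The function
$G(r)=1-\Lambda r^2/3-2M_0/r$ has two positive zeros $r_-<r_+$, both simple. On
$M=(r_-,r_+)\times\mathbb{S}^2$, with the measure
$G^{-1}r^2\,\dd r\,\mathrm{vol}_{\mathbb{S}^2}$, consider
\[
L=-Gr^{-2}\partial_r(r^2G\,\partial_r)-Gr^{-2}\Delta_{\mathbb{S}^2}.
\]
This operator satisfies (d) by \cite[\S2]{SZ}. The poles of its resolvent are
the quasinormal frequencies, with multiplicities given by \eqref{eq:Pi}.

\begin{proof}[Proof of Theorem \ref{thm:sds}]
The operator and the measure are those of \eqref{eq:L} for
\[
\bar g=G^{-1}\dd r^2+r^2g_{\mathbb{S}^2},\qquad\rho=\sqrt{G},\qquad V=0.
\]
Near $r_\pm$ take $y=\big|\int_{r_\pm}^rG^{-1/2}\big|$ as collar coordinate.
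Since the zero of $G$ is simple, $y^2$ is an analytic coordinate near $r_\pm$,
so $r$ is an even analytic function of $y$. Hence
$\bar g=\dd y^2+r(y)^2g_{\mathbb{S}^2}$ is even and analytic,
$\rho=\mp\,\dd r/\dd y$ is odd and analytic, and $\kappa=|G'(r_\pm)|/2>0$.
Proposition \ref{prop:general} applies with $n=3$.
\end{proof}

\begin{remark}
On spherical harmonics of degree $\ell$, conjugation by $r$ turns $L$ into
\eqref{eq:L} with $n=1$, $\bar g=G^{-1}\dd r^2$, $\rho=\sqrt G$ and
$V=\ell(\ell+1)r^{-2}+G'/r$. This recovers the linear bound of \cite{J} for a
fixed angular momentum.
\end{remark}

\section{Asymptotically hyperbolic manifolds (proof of Theorem \ref{thm:main})}
\label{sec:ah}

\subsection{Geometric assumptions}\label{sec:geometric}

The hypothesis made in \cite{J} is the following.

\begin{definition}
An asymptotically hyperbolic manifold is \emph{real-analytic near infinity} if
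$\overline{M}$ is a real-analytic manifold with boundary and, near each point of
$\Sigma$, there is a real-analytic boundary defining function $t$ such that
$\tilde g=t^2g$ extends to a real-analytic metric up to the boundary.
\end{definition}

\begin{lemma}\label{lem:normal}
If $(M,g)$ is real-analytic near infinity, then $h$ is normally analytic in
every normal form \eqref{eq:normal}.
\end{lemma}

\begin{proof}
By compactness we may work near one point of $\Sigma$, in analytic coordinates
$x$ on $\overline{M}$. Write $y=e^\omega t$ with $\omega$ smooth. The identity
$|\dd y|_{y^2g}=1$ reads $|\dd t+t\,\dd\omega|_{\tilde g}=1$. In particular
$|\dd t|_{\tilde g}=1$ on $\Sigma$, so
\[
q(x,\xi)=\frac{|\dd t+t\xi|^2_{\tilde g}-1}{2t}
\]
is analytic, and $q(x,\dd\omega)=0$. The vector field $\partial_y$ is the
gradient of $y$ for $y^2g=e^{2\omega}\tilde g$, which is
$e^{-\omega}\partial_\xi q(x,\dd\omega)$. Differentiating $q(x,\dd\omega)=0$, we
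see that along its integral curves $x$, $\xi=\dd\omega$ and $\omega$ solve
\[
\partial_yx=e^{-\omega}\partial_\xi q,\qquad
\partial_y\xi=-e^{-\omega}\partial_xq,\qquad
\partial_y\omega=e^{-\omega}\xi\cdot\partial_\xi q.
\]
Solutions of an analytic system are holomorphic in the time and the initial
data, and here the data at $y=0$ are smooth in $y'$. So $x(y,y')$ and
$\omega(y,y')$ are normally analytic. The same is then true of the pullback of
$e^{2\omega}\tilde g$, which is $\dd y^2+h(y)$.
\end{proof}

\subsection{Upper bound on the number of resonances}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:normal}, in both cases $h$ is normally analytic. Its odd
Taylor coefficients vanish, so it is an even function of $y$. Choose $\rho$
smooth on $\overline{M}$, positive on $M$ and equal to $y$ near $\Sigma$. On
$X$, the function $\rho$ has a smooth odd extension, with $\kappa=1$, and
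$\bar g=\rho^2g$ has a smooth even extension.

Put $a=(n-1)/2$. Multiplication by $\rho^a$ is unitary from $L^2(M,m)$ to
$L^2(M,\mathrm{vol}_g)$. From
$\Delta_g=\rho^2\Delta_{\bar g}-(n-2)\rho\nabla\rho\cdot\nabla$ we find that
$\rho^{-a}(-\Delta_g-a^2)\rho^a$ is the operator \eqref{eq:L} with
\[
V=-a\rho^{-1}\Delta_{\bar g}\rho+a^2\rho^{-2}(|\nabla\rho|^2-1).
\]
Near $\Sigma$ this equals $-\frac{a}{2y}\tr(h^{-1}\partial_yh)$, which is even
and normally analytic. So (a)--(c) hold, and (d) is Theorem
\ref{thm:continuation}. Conjugation by $\rho^a$ does not change the rank of
$\Pi_\mu$, and Proposition \ref{prop:general} gives the result.
\end{proof}

\section{Complex deformation of the double}\label{sec:deformation}

From now on we assume (a)--(d). Fix $\epsilon$ so small that $\overline{U}$ lies
in a larger collar and that $h,\rho,V$ extend to complex $|y|<\epsilon$, with
$h$ invertible and $\rho/y\neq0$ there. Normal analyticity will refer to this
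$\epsilon$.

\subsection{Deformable functions}

Let $\chi\in C_c^\infty((-\epsilon/2,\epsilon/2);[0,1])$ be even and equal to
$1$ on $[-\epsilon/4,\epsilon/4]$. Take $0<\delta<\epsilon/4$ with
$\delta\sup|\chi'|<1$, and set
\[
\phi_\theta(y)=y+\theta\chi(y),\qquad
\theta\in D=\{\theta\in\mathbb{C}:|\theta|<\delta\}.
\]
For real $\theta$, the map $(y,y')\mapsto(\phi_\theta(y),y')$ extends by the
identity to a diffeomorphism $\Phi_\theta$ of $X$.

Call a differential operator $A$ on $X$ \emph{regular} if its coefficients are
smooth on $X$ and normally analytic. We then define $A_\theta$ by replacing, on
$U$, the variable $y$ by $\phi_\theta(y)$ and $\partial_y$ by
$\phi_\theta'(y)^{-1}\partial_y$. The coefficients of $A_\theta$ are smooth on
$D\times X$ and holomorphic in $\theta$. For real $\theta$ we have
$(Au)\circ\Phi_\theta=A_\theta(u\circ\Phi_\theta)$.

The operator $Q=1-\Delta_{\bar g}$ is regular, elliptic and invertible from
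$H^2(X)$ to $L^2(X)$. The last two properties are stable under small changes of
the coefficients. We decrease $\delta$, once and for all, so that $Q_\theta$ has
them for every $\theta\in D$.

\begin{definition}
A function $u\in C^\infty(X)$ is \emph{deformable} if there is a smooth function
$u_\theta$ on $D\times X$, holomorphic in $\theta$, such that
$u_\theta=u\circ\Phi_\theta$ for real $\theta$.
\end{definition}

The extension $u_\theta$ is unique, and equals $u$ outside $U$. A smooth
function on $X$ that is normally analytic is deformable. This applies to $\rho$,
and to every smooth function vanishing on $U$.

\begin{lemma}\label{lem:stable}
Let $u$ be deformable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ is regular, then $Au$ is deformable and
$(Au)_\theta=A_\theta u_\theta$.
\item $Q^{-1}u$ is deformable.
\item If $u$ is odd, then $u/\rho$ is deformable and
$\rho_\theta\,(u/\rho)_\theta=u_\theta$.
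\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) is immediate. For (ii), we have
$(Q^{-1}u)\circ\Phi_\theta=Q_\theta^{-1}u_\theta$ when $\theta$ is real. By
elliptic regularity, $Q_\theta:H^{k+2}(X)\to H^k(X)$ is a holomorphic family of
isomorphisms for every $k\geq0$. So $Q_\theta^{-1}u_\theta$ is holomorphic on
$D$ with values in every Sobolev space, as required.

For (iii), we must extend $u_\theta/\rho_\theta$ across the zeros of
$\rho_\theta$. At such a zero $y+\theta\chi(y)=0$, and hence $|y|<\epsilon/4$.
In this region $\rho_\theta$ is $y+\theta$ times a nonvanishing function, and
\[
u_\theta(y,y')=(y+\theta)\int_0^1(\partial_yu_{s\theta})(sy,y')\,\dd s.
\]
For real $\theta$ this is the fundamental theorem of calculus, since $u=0$ on
$\Sigma$. It follows for all $\theta\in D$ by holomorphy. The integral is smooth
and holomorphic in $\theta$, which gives the extension.
\end{proof}

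\subsection{Definition of the spaces}

Fix $0<\tau<\delta$, and write $\hat u=u_{i\tau}$ and $\hat A=A_{i\tau}$. The
curve $y+i\tau\chi(y)$ avoids $0$, so
\begin{equation}\label{eq:nonvanishing}
\hat\rho\ \text{ vanishes nowhere on } X.
\end{equation}
Let $\cA$ be the space of even deformable functions. For $k=0,1,2$, define the
Hilbert space
\[
\cH^k=\text{closure of }\{\hat u:u\in\cA\}\text{ in } H^k(X).
\]
The next lemma lets us return from the contour to the real manifold.

\begin{lemma}\label{lem:real}
The map $\hat u\mapsto u$ is well defined and extends to a bounded injection
$\iota:\cH^0\to L^2(X)$. For $w\in\cH^0$, the function $\iota w$ is even and
equals $w$ outside $U$.
\end{lemma}

\begin{proof}
Fix a smooth positive density $\dd y'$ on $\Sigma$. Let $u\in\cA$, let
$\psi\in C^\infty(\Sigma)$ and let $p$ be a polynomial. For $\theta\in D$,
\begin{align}
\int_U|u|^2\,\dd y\,\dd y'
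&=\int_Uu_\theta\,\overline{u_{\bar\theta}}\,\phi_\theta'\,\dd y\,\dd y',
\label{eq:norm}\\
\int_Uu\,p(y)\,\psi\,\dd y\,\dd y'
&=\int_Uu_\theta\,p(\phi_\theta(y))\,\psi\,\phi_\theta'\,\dd y\,\dd y'.
\label{eq:moments}
\end{align}
Indeed, these are changes of variables when $\theta$ is real, and the right-hand
sides are holomorphic in $\theta$. Since $u$ and $\chi$ are even,
$u_{-\theta}=u_\theta\circ\sigma$. Thus \eqref{eq:norm} at $\theta=i\tau$, with
the Cauchy--Schwarz inequality, gives $\|u\|_{L^2(U)}\leq C\|\hat u\|_{L^2(U)}$.
As $u=\hat u$ outside $U$, this proves everything except injectivity.

Suppose $\iota w=0$. Then $w=0$ outside $U$. Passing to the limit in
\eqref{eq:moments},
\[
\int_Uw\,\phi_{i\tau}'\;p(\phi_{i\tau}(y))\,\psi(y')\,\dd y\,\dd y'=0
\quad\text{for all } p \text{ and } \psi.
\]
The map $\phi_{i\tau}$ is a homeomorphism from $[-\epsilon,\epsilon]$ onto the
graph of $\tau\chi$. This is a compact subset of $\mathbb{C}$ with empty
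interior and connected complement, so polynomials are dense in the continuous
functions on it (Mergelyan's theorem, \cite[Theorem 20.5]{Ru}). The functions
$p(\phi_{i\tau}(y))\psi(y')$ therefore span a dense subspace of $L^2(U)$. Since
$\phi'_{i\tau}$ does not vanish, $w=0$.
\end{proof}

\section{General construction (proof of Proposition \ref{prop:general})}
\label{sec:construction}

\subsection{The deformed operator}

Let $\Omega\subset M$ be the complement of a closed collar slightly larger than
$U$. It meets every component of $M$. Choose an even real function
$F\in C^\infty(X\setminus\Sigma)$ with $F=\kappa^{-1}\log|y|$ on
$U\setminus\Sigma$ and $F=0$ on $\Omega$. Put $Y=\rho\nabla F$. A direct
computation on $M$ gives
\begin{equation}\label{eq:P}
P(\lambda):=\rho^{-2}e^{i\lambda F}(L-\lambda^2)e^{-i\lambda F}
=Q+\rho^{-1}(A_0+\lambda A_1)+\lambda^2b,
\end{equation}
where
\[
A_0=-\nabla\rho\cdot\nabla+\rho(V-1),\qquad
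A_1=i(2Y\cdot\nabla+\Div Y),\qquad
b=\frac{|Y|^2-1}{\rho^2}.
\]
On $U$ we have $Y=\frac{\rho}{\kappa y}\partial_y$, and $\rho/(\kappa y)$ is
even, normally analytic and equal to $1+\mathcal{O}(y^2)$. Hence $b$ is smooth
on $X$, even and normally analytic. Likewise $A_0$ and $A_1$ are regular
first-order operators, and they send even functions to odd ones.

By Lemma \ref{lem:stable}, the operators $Q$, $Q^{-1}$, $\rho^{-1}A_j$ and $b$
all preserve $\cA$. So does $P(\lambda)$, and for $u\in\cA$,
\[
\widehat{P(\lambda)u}=\hat P(\lambda)\hat u,\qquad
\hat P(\lambda):=\hat Q+\hat\rho^{-1}(\hat A_0+\lambda\hat A_1)+\lambda^2\hat b.
\]
By \eqref{eq:nonvanishing}, $\hat\rho^{-1}\hat A_j$ is a first-order operator
with smooth coefficients on $X$. Taking closures, we find that
$\hat Q:\cH^2\to\cH^0$ is an isomorphism and that
\[
\hat\rho^{-1}\hat A_j:\cH^1\to\cH^0,\qquad\hat b:\cH^0\to\cH^0
\]
are bounded. The inclusion $\cH^2\subset\cH^1$ is compact, so
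$\hat P(\lambda):\cH^2\to\cH^0$ is Fredholm of index $0$ for every
$\lambda\in\mathbb{C}$.

For $f\in C_c^\infty(\Omega)$, let $Ef$ be the even extension of $\rho^{-2}f$ to
$X$. It vanishes on $U$, so $Ef\in\cA$ and $\widehat{Ef}=Ef$.

\begin{lemma}\label{lem:resolvent}
If $\im\lambda>\nu$, then $\hat P(\lambda):\cH^2\to\cH^0$ is invertible, and
\[
R(\lambda)f=\hat P(\lambda)^{-1}Ef\quad\text{on }\Omega,
\qquad\text{for all } f\in C_c^\infty(\Omega).
\]
\end{lemma}

\begin{proof}
Suppose that $w\in\cH^2$ satisfies $\hat P(\lambda)w=Ef$. Take $u_j\in\cA$ with
$\hat u_j\to w$ in $H^2(X)$. By Lemma \ref{lem:real}, $u_j\to\iota w$ and
$P(\lambda)u_j\to Ef$ in $L^2(X)$. Hence $P(\lambda)\iota w=\rho^{-2}f$ in
$\mathcal{D}'(M)$. By \eqref{eq:P}, the function
$v=e^{-i\lambda F}\iota w|_M$ solves $(L-\lambda^2)v=f$.

Near $\Sigma$, the weight
$|e^{-i\lambda F}|^2\rho^{-1}=y^{2\im\lambda/\kappa}\rho^{-1}$ is bounded, by
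\eqref{eq:nu}. Thus $v\in L^2(M,m)$, and so $v=R(\lambda)f$.

If $f=0$, this shows that the even function $\iota w$ vanishes on $M$, and then
$w=0$ by Lemma \ref{lem:real}. So $\hat P(\lambda)$ is injective, and it is
invertible because its index is $0$. The formula follows, since $v=w$ on
$\Omega$.
\end{proof}

\subsection{Multiplicities}

Define $\Pi_\mu^\Omega f=(\Pi_\mu f)|_\Omega$ for $f\in C_c^\infty(\Omega)$.

\begin{lemma}\label{lem:rank}
The operators $\Pi_\mu^\Omega$ and $\Pi_\mu$ have the same rank.
\end{lemma}

\begin{proof}
By analytic continuation,
$(L-\mu^2)R(\lambda)=I+(\lambda^2-\mu^2)R(\lambda)$. So for $k$ large,
\[
(L-\mu^2)^k\Pi_\mu
=\frac{i}{\pi}\oint_\mu\lambda(\lambda^2-\mu^2)^kR(\lambda)\,\dd\lambda=0.
\]
A solution of a second-order elliptic equation with smooth coefficients and real
principal part, on a connected manifold, is zero if it vanishes on a nonempty
open set \cite{Ar}. If $v=\Pi_\mu f$ vanishes on $\Omega$, we apply this in turn
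to $(L-\mu^2)^{k-1}v,\dots,v$ and get $v=0$.

Since $L$ is real and self-adjoint, the bilinear form
$\int_M(R(\lambda)f_1)f_2\,m$ is symmetric for $\im\lambda>\nu$, and hence for
all $\lambda$. So $\int_M(\Pi_\mu f_1)f_2\,m$ is a nondegenerate symmetric form
on the finite-dimensional space $W=C_c^\infty(M)/\ker\Pi_\mu$. We have just
shown that the image of $C_c^\infty(\Omega)$ in $W$ has trivial orthogonal
complement. This image is therefore all of $W$, and
$\rank\Pi_\mu^\Omega=\dim W=\rank\Pi_\mu$.
\end{proof}

\subsection{Counting resonances}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Let $\lambda_0=2i\nu$ and $z=\lambda-\lambda_0$. Then
$\hat P(\lambda)=\hat P(\lambda_0)+zB+z^2\hat b$, where
$B=\hat\rho^{-1}\hat A_1+2\lambda_0\hat b$ is bounded from $\cH^1$ to $\cH^0$.
With $K=\hat P(\lambda_0)^{-1}:\cH^0\to\cH^2$, define an operator on
$\cH^1\oplus\cH^0$ by
\[
T(w_1,w_0)=\big(-K(Bw_1+\hat bw_0),\,w_1\big).
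\]
It is bounded with values in $\cH^2\oplus\cH^1$. By Weyl's law on the closed
manifold $X$, the $j$-th singular value of the inclusion
$H^{k+1}(X)\to H^k(X)$ is $\mathcal{O}(j^{-1/n})$. Restricting to closed
subspaces does not increase singular values. So $T$ is compact, and its singular
values satisfy $s_j\leq cj^{-1/n}$ for some $c>0$.

Let $\zeta_1,\zeta_2,\dots$ be the nonzero eigenvalues of $T$, repeated
according to algebraic multiplicity and ordered by decreasing modulus. Weyl's
inequality $|\zeta_1\cdots\zeta_j|\leq s_1\cdots s_j$ holds for every compact
operator \cite[Chapter II]{GK}. With $j!\geq(j/e)^j$, it gives
\begin{equation}\label{eq:weyl}
|\zeta_j|\leq(s_1\cdots s_j)^{1/j}\leq c\,(e/j)^{1/n}.
\end{equation}

It remains to relate $T$ to the resonances. If $\hat P(\lambda)w=Ef$, then
$(I-zT)(w,zw)=(KEf,0)$. Put $Jf=(KEf,0)$ and $J'(w_1,w_0)=w_1|_\Omega$. For $z$
small, Lemma \ref{lem:resolvent} yields
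\begin{equation}\label{eq:realization}
(R(\lambda)f)|_\Omega=J'(I-zT)^{-1}Jf,\qquad f\in C_c^\infty(\Omega).
\end{equation}
Both sides are meromorphic in $\lambda\in\mathbb{C}$, so
\eqref{eq:realization} holds everywhere.

Let $\mu$ be a pole of $R$, so that $\mu\neq\lambda_0$. Let $\Theta_\mu$ be the
spectral projector of $T$ at $(\mu-\lambda_0)^{-1}$, which is zero if this
number is not an eigenvalue. The family $(I-zT)^{-1}(I-\Theta_\mu)$ is
holomorphic near $\lambda=\mu$. Hence, by \eqref{eq:realization},
\[
\Pi_\mu^\Omega
=J'\Big(\frac{i}{\pi}\oint_\mu\lambda(I-zT)^{-1}\dd\lambda\Big)\Theta_\mu J,
\]
and Lemma \ref{lem:rank} gives $\rank\Pi_\mu\leq\rank\Theta_\mu$. Summing over
$\mu$ and using \eqref{eq:weyl}, we conclude that
\[
\sum_{0<|\mu|<r}\rank\Pi_\mu
\leq\#\big\{j:|\zeta_j|\geq(r+2\nu)^{-1}\big\}
\leq e\,c^n(r+2\nu)^n.\qedhere
\]
\end{proof}

\end{document}
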